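# A comparison proof of Gao's log-normal paradigm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao gave a criterion, in terms of pairwise overlaps, for a count of large subgraphs to be concentrated in $G(n,m)$ and hence log-normal in $G(n,p)$. We prove the concentration theorem without evaluating either moment asymptotically. Instead we use Chebyshev's sum inequality to compare the given family with the family of all graphs with the same number of edges, whose count is constant. The proof needs only the upper half of Gao's main hypothesis. We also give short proofs of her results on Hamilton cycles, triangle factors and triangle-free subgraphs.

## 1. Statements and background

Let $\mathcal S$ be a nonempty family of $h$-element subsets of an $N$-element ground set, where $h\ge1$, and put $s=|\mathcal S|$. Everything depends on a parameter $n\to\infty$. Let $G_m$ be a uniformly random $m$-element subset of the ground set, and let $G_p$ contain each element independently with probability $p$. Random graphs are the case $N=\binom n2$, and random digraphs are the case $N=n(n-1)$.

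Let $X$ count the members of $\mathcal S$ contained in the random set. Write $[x]_k=x(x-1)\cdots(x-k+1)$. The means of $X$ in the two models are
$$
\mu=\mu(m)=s\,[m]_h/[N]_h,\qquad \lambda=sp^h .
$$
Let $f_j$ be the number of ordered pairs $(H,H')\in\mathcal S^2$ with $|H\cap H'|=j$.

The following two theorems form the main result of Gao [3, Theorems 1 and 3], including its directed version.

**Theorem 1 (concentration).** *Suppose that $h^3=o(m^2)$ and $\rho:=h^2/m=\Omega(1)$. Suppose that, for some $\gamma=\gamma(n)$:*

* *(a) for every fixed $K>0$, uniformly for $1\le j\le K\rho$,*
$$f_j\le \bigl(1+o(1/\rho)\bigr)\frac{h^2}{Nj}\,f_{j-1};$$
* *(b) $f_j\le \dfrac{m}{2N}f_{j-1}$ for $4\rho\le j\le\gamma$;*
* *(c) $\sum_{j>\gamma}f_j=o(\mu s)$.*

*Then $\operatorname{Var}X=o(\mu^2)$ in $G_m$. In particular, $X/\mu\to1$ in probability.*

Gao writes (a) and (b) in terms of the ratios $f_j/f_{j-1}$, and she assumes equality in (a). Theorem 1 therefore contains her statement.

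**Theorem 2 (log-normality).** *Put $M=pN$ and $\beta=h\sqrt{(1-p)/M}$. Suppose that $h^3=o(M^2)$ and $\liminf\beta>0$. Suppose that $X/\mu(m)\to1$ in probability in $G_m$ for every integer sequence $m=M+O(\sqrt M)$ with $m\le N$. Then, in $G_p$,*
$$
\frac{\ln(e^{\beta^2/2}X/\lambda)}{\beta}\xrightarrow{d}\mathcal N(0,1). \tag{1}
$$

In particular, the last hypothesis holds if Theorem 1 applies to all these sequences $m$. This gives [3, Corollary 4].

### Previous work

Wright [7, 8] computed the second moment of the number of Hamilton cycles. Janson [5] found the limit laws for Hamilton cycles, perfect matchings and spanning trees, and Gao [2] treated $d$-factors. The general criterion is from [3], and Gao and Sato [4] applied it to large matchings. We know of no other proof of the general criterion.

The proof of Theorem 1 in [3] has four computational steps:

1. Expand $[m]_\ell/[N]_\ell$ asymptotically for $\ell=h$ and $\ell=2h$.
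2. Evaluate $\mathbb EX^2$ in terms of $f_0$, using a truncated exponential series and a remainder estimate.
3. Repeat that evaluation for $\sum_jf_j$ to obtain $f_0\sim s^2e^{-h^2/N}$.
4. Check that the resulting exponential factors cancel.

### What is new

Our proof removes all four steps. The factors cancel because $X$ is constant when $\mathcal S$ consists of all $h$-element sets. This family appears in [3, §3.1] as a trivial example, but plays no part in the proof there.

The normalised second moment is the mean of an increasing function of the overlap. Condition (a) says that, in its range, overlaps in $\mathcal S$ are essentially no larger than in the trivial example. So one monotonicity inequality bounds the main term by $1+o(1)$. This is also why no lower bound is needed in (a). We keep the three ranges of overlaps prescribed by (a)–(c).

For Theorem 2 we follow the conditioning argument of Janson [5, Theorem 6] and Gao, with the calculation reduced to one expansion. We claim no new idea there.

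Sections 2 and 3 contain the complete proofs of both theorems. Section 4 treats applications and is not needed for these proofs.

## 2. Proof of Theorem 1

Since $h=o(m)$, we may assume $m\ge 8h$. A given $\ell$-element set lies in $G_m$ with probability $\pi_\ell=[m]_\ell/[N]_\ell$. Hence
$$
\frac{\mathbb EX^2}{\mu^2}=\sum_{j=0}^h a_jw_j,\qquad\text{where}\quad a_j=\frac{f_j}{s^2},\quad w_j=\frac{\pi_{2h-j}}{\pi_h^2}. \tag{2}
$$
The $a_j$ sum to $1$. The weights $w_j$ do not depend on $\mathcal S$, and
$$
1\le\frac{w_j}{w_{j-1}}=\frac{N-2h+j}{m-2h+j}\le\frac{4N}{3m},\qquad w_h=\frac s\mu. \tag{3}
$$

For the family of all $h$-element sets, the overlap distribution is
$$
q_j=\binom hj\binom{N-h}{h-j}\Big/\binom Nh,
$$
and the count is the constant $\binom mh$. Applying (2) to this family gives the exact identity
$$
\sum_{j=0}^h q_jw_j=1. \tag{4}
$$

**Lemma 3 (comparison).** *Let $k\le h$ and $c\ge1$. If $a_j/q_j\le c\,a_{j-1}/q_{j-1}$ for $1\le j\le k$, then $\sum_{j\le k}a_jw_j\le c^k$.*

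*Proof.* Put $u_j=c^{-j}a_j/q_j$ for $j\le k$, and $u_j=0$ for $j>k$. Then $u$ is nonincreasing and $w$ is nondecreasing, so
$$\sum_{i,j}q_iq_j(u_i-u_j)(w_i-w_j)\le0.$$
Expanding this gives Chebyshev's sum inequality, which is the middle step in
$$
c^{-k}\sum_{j\le k}a_jw_j\le\sum_jq_ju_jw_j\le\Bigl(\sum_jq_ju_j\Bigr)\Bigl(\sum_jq_jw_j\Bigr)\le1 .
$$
The last step uses $q_ju_j\le a_j$ and (4). ∎

Fix an integer $d\ge1$, and put $k_0=\lceil4\rho\rceil$ and $k=k_0+d$. Since $\rho=\Omega(1)$, we have $k=O(\rho)$, and so $k^2/h=O(h^3/m^2)=o(1)$. In particular, $k<h$ for large $n$.

**Small overlaps.** For $1\le j\le k$,
$$
\frac{q_j}{q_{j-1}}=\frac{(h-j+1)^2}{j(N-2h+j)}\ge\Bigl(1-\frac kh\Bigr)^2\frac{h^2}{Nj}.
$$
As $k/h=o(1/k)$, condition (a) lets us apply Lemma 3 with $c=1+o(1/k)$. Thus
$$\sum_{j\le k}a_jw_j\le1+o(1).$$

**Intermediate overlaps.** By (b) and (3), $a_jw_j\le\frac23a_{j-1}w_{j-1}$ for $k_0<j\le\min(\gamma,h)$. The preceding bound gives $a_{k_0}w_{k_0}\le1+o(1)$. So the terms with $k<j\le\gamma$ sum to at most
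$$(1+o(1))\sum_{i>d}(2/3)^i=2(2/3)^d+o(1).$$

**Large overlaps.** By (3) and (c),
$$\sum_{j>\gamma}a_jw_j\le w_h\sum_{j>\gamma}a_j=\frac1{\mu s}\sum_{j>\gamma}f_j=o(1).$$

These ranges cover every $j$, even when $\gamma<k$. Hence $\limsup \mathbb EX^2/\mu^2\le1+2(2/3)^d$. Since $d$ is arbitrary, $\operatorname{Var}X=o(\mu^2)$. ∎

## 3. Proof of Theorem 2

Let $Y=|G_p|$, $\sigma=\sqrt{M(1-p)}$ and $Z=(Y-M)/\sigma$. Since $\sigma=\beta M/h\to\infty$, the central limit theorem gives $Z\xrightarrow{d}\mathcal N(0,1)$. Also $\sigma\le\sqrt M\le h/\beta=O(h)$.

Fix $K$. Uniformly over integers $m=M+z\sigma\le N$ with $|z|\le K$,
$$
\begin{aligned}
\ln\frac{\mu(m)}\lambda
&=\sum_{i=0}^{h-1}\ln\Bigl(1+\frac{z\sigma-(1-p)i}{M-pi}\Bigr)\\
&=\sum_{i=0}^{h-1}\frac{z\sigma-(1-p)i}{M}+O\Bigl(\frac{h^3}{M^2}\Bigr)
=\beta z-\frac{\beta^2}2+o(1).
\end{aligned}
$$
The convergence $X/\mu(m)\to1$ is also uniform over these $m$, because we may apply the hypothesis to the worst $m$ for each $n$.

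Given $Y=m$, the set $G_p$ is distributed as $G_m$. Since $\mathbb P(|Z|>K)\le K^{-2}$ and $K$ is arbitrary, we conclude that $X>0$ with probability tending to $1$ and
$$
\ln(X/\lambda)+\beta^2/2-\beta Z\to0\quad\text{in probability}.
$$
Dividing by $\beta=\Omega(1)$ gives (1). ∎

## 4. Applications

Gao verifies (a) and (b) for particular families by switchings on pairs of graphs. These families can be treated more directly. Below, $m$ and $p$ are related by $m=pN$.

**Theorem 4.** *In each of the following cases, $\operatorname{Var}X=o(\mu^2)$ in $G_m$, and (1) holds in $G_p$ provided that $\liminf\beta>0$.*

1. *Hamilton cycles, undirected or directed, if $np^2\to\infty$.*
2. *Triangle factors, undirected or cyclically directed, if $3\mid n$ and $np^3\to\infty$.*
3. *Triangle-free graphs with $h$ edges and maximum degree at most an integer $\Delta=\Theta(h^{1/3})$, if $h^3=o(m^2)$ and $h^{8/3}=o(mn)$.*
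4. *Matchings with $h\le n/2$ edges, if $h^3=o(m^2)$.*

Cases 1 and 3 have the same ranges as in [3]. Case 2 is proved there for $\liminf p>0$, with a remark that $p\ge n^{-1/16}$ suffices. Our range $m\gg n^{5/3}$ extends down to the critical order guessed in [3]; we do not address its necessity. Case 4 gives the range $p\gg n^{-1/2}$ conjectured by Gao and Sato [4], whose theorem covering all matching sizes assumes $p\ge n^{-1/8+\varepsilon}$.

In cases 1 and 2, put $\kappa=2$ for graphs and $\kappa=1$ for digraphs. Then $h=n$ and $h^2/N=\kappa n/(n-1)\ge\kappa$. Also $\beta^2=\kappa(1-p)/p+o(1)$, so (1) agrees with the normalisation in [3].

Each case has $h^3=o(m^2)$, and its conditions survive replacing $m$ by $(1+o(1))m$. By Theorem 2, it suffices to prove the variance bound.

Let $H,H'$ be independent uniform members of $\mathcal S$. Put $P(A)=\mathbb P(A\subseteq H')$ and
$$
x=\frac{N-m}{m-2h}=O(1/p),\qquad
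\Phi=\mathbb E(1+x)^{|H\cap H'|}=\mathbb E\sum_{A\subseteq H}x^{|A|}P(A).
$$
The next reduction is essentially the one in Riordan's second moment argument [6]. Overlap generating functions are also used in [1] for planted matchings and trees.

**Lemma 5.** *If $h^3=o(m^2)$ and $\Phi\le(1+o(1))e^{xh^2/N}$, then $\operatorname{Var}X=o(\mu^2)$.*

*Proof.* The ratio in (3) is at most $1+x$, so (2) gives $\mathbb EX^2/\mu^2\le w_0\Phi$. Moreover,
$$
w_0=\prod_{i=0}^{h-1}\Bigl(1-\frac{h(N-m)}{(m-i)(N-h-i)}\Bigr)
\le\exp\Bigl(-\frac{h^2(N-m)}{mN}\Bigr)
=e^{-xh^2/N+O(h^3/m^2)}. \qquad ∎
$$

We shall twice use the bound
$$
\frac{\nu}{\nu-k}\le1+\frac{k(k+1)}{\nu}\qquad\text{for integers }0\le k<\nu, \tag{5}
$$
which follows from $(k+1)(\nu-k)\ge\nu$.

### Hamilton cycles

Let $A\subseteq H$ have $k<n$ edges. In the directed case, contracting them shows that $P(A)=(n-k-1)!/(n-1)!$. In the undirected case, we sum over the at most $2^k$ feasible orientations of $A$. In both cases $P(A)\le\kappa^k/[n-1]_k$, so (5) gives
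$$
\binom nkP(A)\le\frac{\kappa^k}{k!}\Bigl(1+\frac{k(k+1)}n\Bigr).
$$
This also holds for $k=n$, where $P(A)=\kappa/(n-1)!$. Multiplying by $x^k$ and summing,
$$
\Phi\le e^{\kappa x}\Bigl(1+\frac{\kappa^2x^2+2\kappa x}{n}\Bigr).
$$
Since $x^2=o(n)$, Lemma 5 applies. ∎

### Triangle factors

Put $t=n/3$. There are $(3t)!/(6^tt!)$ undirected triangle factors on $3t$ vertices. Suppose that $A\subseteq H$ has exactly one edge in each of $r$ triangles of $H$, at least two edges in each of $b$ others, and no further edges.

A factor containing $A$ contains those $b$ triangles. It completes the $r$ single edges in one of $[n-3b-2r]_r$ ways, and is arbitrary on the remaining $3(t-r-b)$ vertices. In the directed case, each of the $r+b$ triangles must also have the correct one of its two orientations. Thus
$$
P(A)=(3\kappa)^{r+b}\,[t]_{r+b}/[n]_{2r+3b}.
$$
Put $y=3x^2+x^3$. The sum of $x^{|A|}$ over these sets $A$ is $[t]_{r+b}(3x)^ry^b/(r!\,b!)$. Writing $u=t-b$, we obtain
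$$
\Phi=\sum_{r+b\le t}\frac{(3\kappa y)^b}{b!}\frac{[t]_b^2}{[3t]_{3b}}\cdot\frac{(9\kappa x)^r}{r!}\frac{[u]_r^2}{[3u]_{2r}} .
$$

We have $[3v]_3\ge6v^3$ for $v\ge1$, and $[t]_b\ge(t!)^{b/t}\ge(t/e)^b$. Hence
$$
\frac{[t]_b^2}{[3t]_{3b}}\le\frac1{6^b[t]_b}\le\Bigl(\frac e{6t}\Bigr)^b .
$$
In the product
$$
\frac{[u]_r^2}{[3u]_{2r}}=\prod_{i=0}^{r-1}\frac{(u-i)^2}{(3u-2i)(3u-2i-1)},
$$
the factor with $i=0$, if present, equals $\frac19\cdot\frac{3u}{3u-1}$. All other factors are at most $\frac19$. So the product is at most $\frac n{n-1}9^{-r}$ when $b=0$, and at most $\frac32\,9^{-r}$ always. Therefore
$$
\Phi\le e^{\kappa x}\Bigl(\frac n{n-1}+\frac32\bigl(e^{ey/t}-1\bigr)\Bigr).
$$
Since $y=O(p^{-3})=o(n)$, Lemma 5 applies. ∎

### Triangle-free graphs

Call a graph *admissible* if it is triangle-free and has maximum degree at most $\Delta$. Take an admissible graph with fewer than $h$ edges. A pair of vertices can be added as a new edge, preserving admissibility, unless it is already an edge, has a common neighbour, or contains a vertex of degree $\Delta$. Since $h=o(n^{4/3})$, this excludes at most
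$$
D=h+h\Delta+2hn/\Delta=O(nh^{2/3})=o(N)
$$
pairs. In particular, $\mathcal S$ is nonempty.

We use a one-graph version of Gao's switching. Let $A$ be an edge set and let $g\notin A$. In any member of $\mathcal S$ containing $A\cup\{g\}$, delete $g$ and add one of at least $N-D$ allowed edges, possibly $g$ itself. The result is a member of $\mathcal S$ containing $A$, and each such member arises at most $h$ times. Hence
$$(N-D)\,P(A\cup\{g\})\le h\,P(A).$$
By induction, $P(A)\le(h/(N-D))^{|A|}$. Consequently
$$
\Phi\le\Bigl(1+\frac{xh}{N-D}\Bigr)^h\le\exp\Bigl(\frac{xh^2}N+O\Bigl(\frac{h^2D}{mN}\Bigr)\Bigr).
$$
The error term is $O(h^{8/3}/(mn))=o(1)$, so Lemma 5 applies. ∎

### Matchings

There are $[n]_{2k}/(2^kk!)$ matchings with $k$ edges, and $H'$ contains $\binom hk$ of them. By symmetry, $P(A)=2^k[h]_k/[n]_{2k}$ for each such matching $A$. Thus
$$
\Phi=\sum_{k=0}^h\frac{(2x)^k}{k!}\frac{[h]_k^2}{[n]_{2k}}.
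$$
Since $(h-i)/(n-2i)\le h/n$ for $0\le i<h$,
$$
\frac{[h]_k^2}{[n]_{2k}}\le\Bigl(\frac hn\Bigr)^{2k}\prod_{i=0}^{k-1}\frac{n-2i+1}{n-2i-1}=\Bigl(\frac hn\Bigr)^{2k}\frac{n+1}{n+1-2k}.
$$
Put $\theta=2xh^2/n^2\le xh^2/N$. By (5),
$$\Phi\le e^\theta\Bigl(1+\frac{4\theta^2+6\theta}{n}\Bigr).$$
Finally, $\theta^2=O(h^4/m^2)=o(n)$, so Lemma 5 applies. ∎
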